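\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand\bZ{\mathbb Z}
\newcommand\bR{\mathbb R}
\newcommand\bC{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Exact remainder in the topological charge formula]{Exact remainder in the Topological Charge formula for real finite-gap Sine-Gordon Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We calculate the exact amplitude of the oscillating part of a real finite-gap sine-Gordon solution. For a spectral curve of genus $g$, the topological charge of any interval then differs from its length times the charge density by less than $2g-1$, and we find the best constant for every topological type. The bound, in non-strict form, and the formula for the density extend to arbitrary singular curves. A formula for the charge is also given for periodic solutions which are not finite-gap.
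\end{abstract}
\maketitle

\section{Introduction}
We study real solutions of the sine-Gordon equation (SG)
\begin{equation}
u_{tt}-u_{xx}+\sin u=0 ,
\end{equation}
which in the variables $\xi=(x+t)/4$, $\eta=(x-t)/4$ reads $u_{\xi\eta}=4\sin u$. Its zero-curvature representation is due to Ablowitz, Kaup, Newell and Segur \cite{AKNS}, and its finite-gap solutions go back to Its, Kozel and Kotlyarov (see \cite{KK}). Such a solution is determined by a hyperelliptic curve $\Gamma$ of genus $g$ and a divisor $D$. Cherednik \cite{Cher} characterized the divisors of real solutions. If $\Gamma$ has $2m$ negative branch points, these divisors fill $2^m$ tori, described further by Dubrovin and Natanzon \cite{DN} and by Ercolani and Forest \cite{EF}. The tori are labelled by the {\bf topological type} $s\in\{\pm1\}^m$.

The mean growth of $u$ is measured by the {\bf density of topological charge}
\[
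\bar n=\lim_{T\to\infty}\frac{u(x+T,t)-u(x,t)}{2\pi T}.
\]
After the work of Dubrovin and Novikov \cite{DubNov}, Grinevich and Novikov \cite{GN} proved that for nonsingular $\Gamma$
\begin{equation}\label{known}
\bar n=\sum_{j=1}^m n_jv_j,\qquad n_j=(-1)^{j-1}s_j ,
\end{equation}
where $v$ is the $x$-velocity of the Abel image of $D$. The $n_j$ are called {\bf basic charges}. Grinevich and Kaipa \cite{GK} derived (\ref{known}) from the $\theta$-functional formulae by a multiscale degeneration of $\Gamma$; in their notation $v=(U-V)/4$.

Both proofs calculate a homotopy class. They give no estimate of the {\bf remainder}
\begin{equation}
\cE(u)=\sup_{x,t,T}\left|\frac{u(x+T,t)-u(x,t)}{2\pi}-\bar nT\right| ,
\end{equation}
except that it is finite by compactness of the torus. The closest quantitative result we know is Wright's recent sharp bound for the derivative $u_\xi$ \cite{W}, an analogue of the maximal amplitude formula for the focusing nonlinear Schr\"odinger equation (see \cite{BT} and the references in \cite{W}). A bound for the derivative does not control $\cE(u)$.

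In this article we calculate the remainder. We attach to $(\Gamma,s)$ a harmonic function $h$ and show that $u$ is a linear function plus the sum of the values of $h$ on the divisor. The amplitude $\cA$ of the second term is a sum of $g$ critical values of $h$. We have $\cE(u)\le\cA/\pi$, with equality for almost all curves (Theorem~\ref{T1}). From this we obtain
\begin{equation}\label{C}
\cE(u)<C(g,s)=\begin{cases} g&\text{if $m=0$, or if $m=g$ and $n_1=\dots=n_g$,}\\ 2g-1&\text{otherwise,}\end{cases}
\end{equation}
and we prove that $C(g,s)$ is the best constant for every $g$ and $s$ (Theorem~\ref{T2}). As the estimate is uniform in the branch points, it allows us to extend (\ref{known}) to curves with arbitrary singularities (Theorem~\ref{T3}). A separate short argument gives the charge of any periodic solution (Theorem~\ref{T4}).

We rely on the description of real divisors by polynomials from \cite{GN}, and $h$ is built from the counting cycle of that paper. The idea of finding an extremum through a factorization of the spectral polynomial is used for $u_\xi$ in \cite{W}.

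\section{Finite-gap Solutions and Real Tori}
For a polynomial $W$, let $[W]$ be its coefficient of $\lambda^{g-1}$, and put $W^*(\lambda)=\overline{W(\bar\lambda)}$. Let $Q$ be a monic complex polynomial of degree $g\ge1$ with $Q(0)\neq0$, let $P$ be a real polynomial of degree less than $g$, and let $r=\pm|Q(0)|$. Define $u$ by $e^{iu}=Q(0)/r$, and put
\[
L=\begin{pmatrix}-i\lambda P&Q\\-\lambda Q^*&i\lambda P\end{pmatrix},\quad
\mathcal U=\begin{pmatrix}iu_\xi/2&1\\-\lambda&-iu_\xi/2\end{pmatrix},\quad
\mathcal V=\begin{pmatrix}0&-e^{iu}/\lambda\\e^{-iu}&0\end{pmatrix}.
\]
The Lax equations $L_\xi=[\mathcal U,L]$, $L_\eta=[\mathcal V,L]$ are the two commuting flows
\begin{equation}\label{flows}
\begin{aligned}
Q_\xi&=2i(\lambda P-[P]Q),& P_\xi&=i(Q-Q^*),\\
Q_\eta&=-2ie^{iu}P,& \lambda P_\eta&=i(e^{iu}Q^*-e^{-iu}Q).
\end{aligned}
\end{equation}
They preserve $r$ and the polynomial
\begin{equation}\label{R}
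R=QQ^*+\lambda P^2=\prod_{i=1}^{2g}(\lambda-E_i).
\end{equation}
Taking $\lambda>0$ in (\ref{R}), we see that $Q$ and $P$ stay bounded, so the flows are complete. From (\ref{flows}) we get $u_\xi=-2[P]$ and $u_{\xi\eta}=4\sin u$. We call $u$ a {\bf real finite-gap solution of genus} $g$. Its spectral curve is
\[
\Gamma:\ \mu^2=\lambda R(\lambda),
\]
with the involutions $\sigma(\lambda,\mu)=(\lambda,-\mu)$ and $\tau(\lambda,\mu)=(\bar\lambda,\bar\mu)$. Its divisor $D=\gamma_1+\dots+\gamma_g$ consists of the points $\gamma_j=(\lambda_j,\mu_j)$ with
\begin{equation}\label{div}
Q(\lambda_j)=0,\qquad \mu_j=\lambda_jP(\lambda_j).
\end{equation}

Until Section~\ref{sing} we assume that the $E_i$ are distinct. Then (\ref{div}) are exactly Cherednik's admissible divisors and (\ref{flows}) gives the Dubrovin equations for them \cite[Sections 2, 3]{GN}. So our solutions are those of \cite{GN,GK}.

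The real roots of $R$ are negative, and we number them $0>E_1>\dots>E_{2m}$. The intervals $I_j=(E_{2j},E_{2j-1})$, where $R<0$, are the {\bf bands}. The intervals of the negative axis where $R>0$ are the {\bf gaps}. By (\ref{R}), a zero of $P$ on a closed band would be a multiple root of $R$. Hence $P$ has a constant sign $s_j$ on $\bar I_j$, and $s=(s_1,\dots,s_m)$ is the topological type.

The fixed set of $\tau$ consists of an oval $b_0$ over $[0,\infty]$ and ovals $b_j$ over $\bar I_j$, $1\le j\le m$. We orient the latter so that $\lambda$ increases on the half where $(-1)^j\mu>0$. As in \cite{GN,GK}, we include $b_1,\dots,b_m$ in a canonical basis $a_1,b_1,\dots,a_g,b_g$ with $\tau a_j=-a_j$. Let $\omega_j$ be the holomorphic differentials with $\oint_{a_k}\omega_j=\delta_{jk}$, and let $A$ be the Abel map. We use the following known fact.

\begin{lemma}[\cite{Cher,EF,GN}]
For each $s\in\{\pm1\}^m$, the map $(Q,P)\mapsto A(D)$ is a bijection from the set of solutions of (\ref{R}) of type $s$ onto a translate $T_s$ of the subgroup $\bR^g/\bZ^g$ of the Jacobian. The divisors $D$ are non-special.
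\end{lemma}

In particular $D$ depends analytically on the point of $T_s$. No open piece of $T_s$ lies in a complex hypersurface, so on a dense subset of $T_s$ the $\lambda_j$ are distinct and the $\mu_j$ are nonzero. It suffices to check differential identities on this subset.

For a real polynomial $W$ of degree less than $g$, put
\[
\ell_W=\Im\sum_{j=1}^g\frac{W(\lambda_j)\,d\lambda_j}{\mu_j}.
\]
This is a translation invariant form on $T_s$ with periods $\Im\oint_{a_k}Wd\lambda/\mu$. The $a$-periods of $Wd\lambda/\mu$ are purely imaginary because $\tau a_k=-a_k$. Therefore
\begin{equation}\label{inj}
\ell_W=0\quad\text{only if}\quad W=0 .
\end{equation}
By (\ref{flows}), $\partial_\xi\lambda_j=-2i\mu_j/Q'(\lambda_j)$ and $\partial_\eta\lambda_j=2ie^{iu}\mu_j/(\lambda_jQ'(\lambda_j))$. Summing the residues of $W/Q$ and of $W/(\lambda Q)$, we find
\begin{equation}\label{vel}
\ell_W(\partial_\xi)=-2[W],\qquad \ell_W(\partial_\eta)=-2W(0)/r .
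\end{equation}
Finally $du=\Im\sum d\lambda_j/\lambda_j$, so (\ref{div}) gives
\begin{equation}\label{du}
du=\ell_P\quad\text{at the point $(Q,P)$ of $T_s$.}
\end{equation}

\section{The Harmonic Function of a Real Torus}
Let $Y=\{\Im\lambda>0\}\subset\Gamma$, and let $\alpha_j$ be the open half of $b_j$ on which $s_j\mu<0$. Let $X$ be the open set obtained from $\Gamma$ by removing all points over $[-\infty,0]$ except those of the arcs $\alpha_j$. By (\ref{R}) and (\ref{div}), every divisor of type $s$ lies in $X$, as was observed in \cite{GN}.

Cut $\Gamma$ along $b_1,\dots,b_m$; the result is connected. Let $H$ be the harmonic function on it which equals $-\pi n_j$ on the left bank of $b_j$ and $\pi n_j$ on the right bank, where $n_j=(-1)^{j-1}s_j$. For $m=0$ we put $H=0$. With our orientations,
\begin{equation}\label{bv}
H=-\pi\ \text{on }\alpha_j,\qquad H=\pi\ \text{on }\sigma\alpha_j\qquad\text{(limits from $Y$).}
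\end{equation}
Taking $|\arg\lambda|<\pi$, we define
\begin{equation}\label{h}
h=\arg\lambda+H,\qquad \Omega=\frac{d\lambda}{\lambda}-2\pi i\sum_{j=1}^mn_j\omega_j .
\end{equation}
We also define a real polynomial $P_s$ of degree less than $g$ and a function $w$ by
\begin{equation}\label{Ps}
\frac{P_s\,d\lambda}{\mu}=2\pi i\sum_{j=1}^mn_j\omega_j,\qquad w=\frac{\lambda P_s}{\mu},\qquad\text{so that}\quad \Omega=(1-w)\frac{d\lambda}{\lambda}.
\end{equation}

\begin{lemma}\label{Lh}
i) $H\circ\sigma=H\circ\tau=-H$, $H=0$ on $b_0$, and $dH=-\Im(P_s\,d\lambda/\mu)$.\\
ii) $h$ is harmonic on $X$, $dh=\Im\Omega$, $h\circ\tau=-h$, and $0<h<2\pi$ on $Y$.\\
iii) $\Omega$ has no zeros over the real axis. It has exactly $g$ zeros in $Y$, counted with multiplicity.
\end{lemma}
\begin{proof}
{\em i}) Both $\sigma$ and $\tau$ interchange the banks of each cut. The symmetries follow from uniqueness in the Dirichlet problem, and they give $H=0$ on $b_0$. Add constants to $H$ on the two sides of $b_j$ so that both boundary values become zero. The result is harmonic across $b_j$ by the reflection principle. Thus $dH$ is a harmonic form on $\Gamma$, and $dH=-\Im(Wd\lambda/\mu)$ with $\deg W<g$. The polynomial $W$ is real, since $H=0$ on $b_0$. The jumps of $H$ give $\oint_{a_k}dH=-2\pi n_k$ for $k\le m$ and $0$ for $k>m$. Hence $W=P_s$.

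{\em ii}) By (\ref{bv}) the jumps of $\arg\lambda$ and $H$ cancel on $\alpha_j$, which gives the first three assertions. On $Y$ the function $h$ is bounded. Apart from finitely many points, its boundary values are $0$ on $b_0$ and $\alpha_j$, $2\pi$ on $\sigma\alpha_j$, and $\pi+H\in(0,2\pi)$ over the gaps. Now apply the maximum principle.

{\em iii}) Over the gaps $w$ is imaginary, so $w\ne1$. On $b_0\setminus\{0,\infty\}$, $\alpha_j$ and $\sigma\alpha_j$ the function $h|_Y$ takes an extreme value, so $\Omega\neq0$ by Hopf's boundary lemma. At a negative branch point $d\lambda/\lambda$ vanishes, while $dH\ne0$ by Hopf's lemma for $H$. Finally, $\Omega$ has two simple poles and therefore $2g$ zeros, which are permuted by $\tau$.
\end{proof}

Let $\gamma_1^s,\dots,\gamma_g^s$ be the zeros of $\Omega$ in $Y$. We call
\begin{equation}\label{A}
\cA=\cA(\Gamma,s)=\sum_{j=1}^gh(\gamma_j^s)
\end{equation}
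the {\bf amplitude} of $T_s$. Each term is the imaginary part of the integral of $\Omega$ along a path in $Y$ from $b_0$ to $\gamma_j^s$. In particular $\cA$ is continuous in the branch points.

\section{Calculation of the Remainder}
Consider the smooth single-valued function
\[
F(D)=h(\gamma_1)+\dots+h(\gamma_g)
\]
on $T_s$. By Lemma~\ref{Lh} and (\ref{du}),
\begin{equation}\label{dF}
dF=du-\ell_{P_s}=\ell_{P-P_s}\quad\text{at the point }(Q,P).
\end{equation}
We integrate the first equality along the flows, using (\ref{vel}). With a constant $u_0$ this gives
\begin{gather}
u(x,t)=u_0+2\pi(\bar nx+\bar n't)+F(D(x,t)),\label{trace}\\
\bar n=-\frac1{4\pi}\Bigl([P_s]+\frac{P_s(0)}r\Bigr),\qquad
\bar n'=-\frac1{4\pi}\Bigl([P_s]-\frac{P_s(0)}r\Bigr).\label{nbar}
\end{gather}
Since $F$ is bounded, $\bar n$ is indeed the density. As $2\pi\bar n=\ell_{P_s}(\partial_x)$, definition (\ref{Ps}) recovers (\ref{known}).

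By (\ref{inj}) and the second equality in (\ref{dF}), a point $(Q,P)$ is critical for $F$ if and only if $P=P_s$. Critical points exist because $T_s$ is compact, so $P_s$ has sign $s_j$ on $I_j$. The critical points therefore correspond to all the factorizations
\[
R-\lambda P_s^2=QQ^* .
\]
For each of them $D+\tau D$ is the zero divisor of $\Omega$. Thus $D$ is obtained by choosing one point from each pair $\gamma_j^s,\tau\gamma_j^s$, and every choice occurs. The critical values of $F$ are the sums $\sum\pm h(\gamma_j^s)$. All $h(\gamma_j^s)$ are positive, so $\max F=\cA$ and $\min F=-\cA$.

A single solution comes arbitrarily close to both extremes if its $x$-orbit is dense in $T_s$.

\begin{lemma}\label{Ldense}
For given $g$ and $m$, and for almost all positions of the branch points, every $x$-orbit is dense in its torus.
\end{lemma}
\begin{proof}
Fix $N\in\bZ^g\setminus\{0\}$ and write $\sum N_k\omega_k=iWd\lambda/\mu$. By (\ref{vel}), $2N\cdot v=[W]+W(0)/r$. It is enough to show that this real-analytic function of the branch points does not vanish on an open set. Suppose it does. Under the scaling $E_i\mapsto cE_i$, $c>0$, the two terms are multiplied by $c^{1/2}$ and $c^{-1/2}$. Hence $[W]$ vanishes on that set, and by analytic continuation for all nearby complex $E_i$.

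We now use Rauch's variational argument. Let $S$ be the monic polynomial of degree $g$ for which $Sd\lambda/\mu$ has zero $a$-periods. The differential
\[
\frac{\partial}{\partial E_i}\frac{Wd\lambda}{\mu}=\Bigl(\frac{\partial W}{\partial E_i}+\frac{W}{2(\lambda-E_i)}\Bigr)\frac{d\lambda}{\mu}
\]
is also of the second kind with zero $a$-periods. The bilinear relation for this pair has contributions only from $\infty$ and $E_i$. It reads $\partial[W]/\partial E_i=c_iW(E_i)S(E_i)$ with $c_i\ne0$. So $WS$ has $2g$ roots, although it is a nonzero polynomial of degree at most $2g-1$.
\end{proof}

We arrive at the following result.

\begin{theorem}\label{T1}
Let $u$ be a real finite-gap solution with nonsingular curve $\Gamma$ and type $s$. Then (\ref{trace}) holds, and the range of $F$ on $T_s$ is exactly $[-\cA,\cA]$, with $\cA$ given by (\ref{A}). In particular
\[
\sup_{x,t}\,|u(x,t)-u_0-2\pi(\bar nx+\bar n't)|\le\cA,\qquad \cE(u)\le\cA/\pi .
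\]
For almost all $\Gamma$ both inequalities are equalities for every solution of type $s$.
\end{theorem}

\section{Upper Bounds for the Amplitude}\label{upper}
We begin with the two special cases of (\ref{C}). If $m=0$, then $h=\arg\lambda$ and $\Omega=d\lambda/\lambda$. The zeros of $\Omega$ are the branch points $E_i$, and
\begin{equation}\label{m0}
\cA=\sum_{\Im E_i>0}\arg E_i<\pi g .
\end{equation}

Let $m=g$ and $n_1=\dots=n_g$. Then $Y$ consists of two copies of the upper half-plane. On the boundary of each copy the sign of $\mu$ alternates from band to band, as does $s_j$. Hence all the $\alpha_j$ border the same copy $Y'$. The component of $\Gamma\setminus(b_0\cup\dots\cup b_g)$ containing $Y'$ is made of $Y'$ and $\sigma\tau Y'$, glued over the gaps. The boundary values of $H$ on it are $0$ and $-\pi$. So $H<0$ and $h<\pi$ on $Y'$.

The derivatives of $H$ and $h$ with respect to $\arg\lambda$ are $-\Re w$ and $1-\Re w$. On the boundary of $Y'$ we therefore have $w\ge0$ over the positive axis, $w\geq1$ on the $\alpha_j$, and $\Re w=0$ over the gaps. Moreover $w$ vanishes at $0$ and $\infty$ and is $O(|\lambda-E_i|^{-1/2})$ near $E_i$. By the Phragm\'en--Lindel\"of principle, $\Re w\ge0$ on $Y'$, and so $\Re w\le0$ on $\sigma Y'$. Since $w(\gamma_j^s)=1$, all the $\gamma_j^s$ lie in $Y'$, and again $\cA<\pi g$.

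In the remaining cases the bound $\cA<\pi(2g-1)$ follows from $h<2\pi$ and the next lemma.

\begin{lemma}
If $m\ge1$, then $h(\gamma_j^s)<\pi$ for at least one $j$.
\end{lemma}
\begin{proof}
Suppose that $\Omega$ has no zeros in $Z=\{\gamma\in Y:h(\gamma)<\pi\}$. Consider the vector field on which $\Omega$ takes the value $-i$. It is holomorphic on $\Gamma$ away from the zeros of $\Omega$, and it vanishes at $0$ and $\infty$. Along its trajectories
\[
\dot h=-1,\qquad (\arg\lambda)^{\textstyle\cdot}=-\Re\frac1{1-w}.
\]
Start at $\gamma\in Z$. While the trajectory is in $Y$, it stays away from the zeros of $\Omega$, by our assumption and Lemma~\ref{Lh}. It cannot leave $Y$ over a gap, where $w$ is imaginary and $\arg\lambda$ is strictly decreasing. It cannot leave where $h=2\pi$. So it leaves exactly at time $h(\gamma)$, through one of the disjoint ovals $b_0,\dots,b_m$. The exit point is continuous in $\gamma$. Hence each component of $Z$ has only one exit oval.

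Since $P_s\neq0$, there is a point of $b_0$ at which $w>0$. Near this point $H<0$ in $Y$. Let $Z_0\subset Z$ be the adjacent component of $\{H<0\}\cap Y$; its exit oval is $b_0$. Take a convergent sequence in $Z_0$ along which $H$ tends to $\inf_{Z_0}H<0$. Its limit is not on $b_0$. If the limit were in $Y$ or over a gap, it would be a local minimum of the nonconstant harmonic function $H$; over a gap we use $H\circ\sigma\tau=H$. So the limit lies on some $b_j$ with $j\geq1$, and along the sequence $H\to-\pi$ and $h\to0$. Then the exit oval of $Z_0$ is $b_j$, a contradiction.
\end{proof}

\section{Nodal Limits and the Best Constant}
For the lower bounds we raise the genus one step at a time. We allow $g=0$ as a starting point, with $R=1$, $P_s=0$, $H=0$ and $\cA=0$.

Fix $(\Gamma,s)$, a point $c$ of a gap, and a sign $\nu$. Let $c^\pm$ be the points over $c$ with $\pm\Im\mu>0$. For small real $\delta\ne0$, let $\Gamma_\delta$ be the curve with
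\[
R_\delta=\bigl((\lambda-c)^2-\delta\bigr)R .
\]
It has a new band if $\delta>0$, and a new conjugate pair of branch points if $\delta<0$. Let $s^\delta$ be the type with sign $s_j\sgn(\lambda-c)$ on each old band $I_j$, and with sign $\nu$ on the new band if there is one.

\begin{lemma}\label{Lnode}
$\displaystyle\liminf_{\delta\to0}\cA(\Gamma_\delta,s^\delta)\ge\cA(\Gamma,s)+\pi+H(c^\nu)$.
\end{lemma}
\begin{proof}
Away from $\lambda=c$ we identify $\Gamma_\delta$ with $\Gamma$ by $\mu_\delta=\mu\sqrt{(\lambda-c)^2-\delta}$, where the root is close to $\lambda-c$. By the choice of $s^\delta$, the function $H_\delta$ of $(\Gamma_\delta,s^\delta)$ has the same values as $H$ on $b_0$ and on the banks of the old cuts. Also $|H_\delta|\le\pi$. These functions form a normal family off $c^\pm$, by reflection also up to the banks. Every limit is bounded, so its singularities at $c^\pm$ are removable and it equals $H$. Thus $h_\delta\to h$ locally uniformly in $Y$.

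Put $P^\epsilon=(\lambda-c)P_s+\epsilon$, where $\epsilon$ is small and has sign $\nu$. The roots of $(\lambda-c)^2R-\lambda(P^\epsilon)^2$ are the projections of the solutions on $\Gamma\setminus\{0,\infty\}$ of
\[
(\lambda-c)(\mu-\lambda P_s)=\epsilon\lambda .
\]
There are $2g$ solutions close to the zeros of $\Omega$, and one close to each of $c^\pm$, with
\[
\lambda-c=\frac{\epsilon c}{\mu(c^\pm)-cP_s(c)}+O(\epsilon^2).
\]
As $c<0$, the imaginary part of this expression has the sign of $\pm\epsilon$. So no root is real, and the $g+1$ solutions $\gamma_j^\epsilon$ lying in $Y$ tend to $\gamma_1^s,\dots,\gamma_g^s,c^\nu$ as $\epsilon\to0$.

Now fix $\epsilon$. For small $\delta$ we have $R_\delta-\lambda(P^\epsilon)^2=QQ^*$, where $Q$ is monic with all roots in the upper half-plane. The pair $(Q,P^\epsilon)$ has type $s^\delta$, and its divisor tends to $\sum\gamma_j^\epsilon$ as $\delta\to0$. Theorem~\ref{T1} gives $\liminf\cA(\Gamma_\delta,s^\delta)\ge\sum h(\gamma_j^\epsilon)$. It remains to let $\epsilon\to0$.
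\end{proof}

We record a type by the word $\mathbf n=(n_1,\dots,n_m)$. Let $M(g,\mathbf n)$ be the supremum of $\cA/\pi$ over the curves of genus $g$ with $m$ bands. If $\delta>0$, the old bands keep their basic charges, since to the left of $c$ both the sign and the parity of the index change. If $\delta<0$, the basic charges to the left of $c$ are reversed.

As $c\to-\infty$ we have $H(c^\nu)\to0$. Near the end of a band we follow $\mu$ through $Y$ from the gap to the band. It is multiplied by $i$ at $E_{2j-1}$ and by $-i$ at $E_{2j}$, so (\ref{bv}) gives
\[
H(c^\nu)\to-\pi\nu s_j\quad(c\downarrow E_{2j-1}),\qquad H(c^\nu)\to\pi\nu s_j\quad(c\uparrow E_{2j}).
\]
In both cases the limit is $\pi$ when $\nu$ is the sign of $s^\delta$ on $I_j$. For $\delta>0$ this means that the new band and its neighbour $I_j$ have opposite basic charges. By Lemma~\ref{Lnode}, the passage from $g$ to $g+1$ increases $M$
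\begin{enumerate}
\item[(a)] by at least $1$, if we append any letter to $\mathbf n$ or leave $\mathbf n$ unchanged;
\item[(b)] by at least $2$, if we insert on either side of some letter the opposite letter;
\item[(c)] by at least $2$, if $m\ge1$ and we reverse the signs in a final segment of $\mathbf n$, possibly empty.
\end{enumerate}

By (a), $M(g,\mathbf n)\ge g$ always. This settles the two special cases.

A nonconstant word of length $m\geq3$ contains two adjacent opposite letters, and one of them can be deleted so that the word remains nonconstant. Hence every nonconstant word arises from a one-letter word by (b). So $M(m,\mathbf n)\ge2m-1$ if $\mathbf n$ is nonconstant or $m=1$. For these words, (c) with the empty segment gives $M(g,\mathbf n)\ge2g-1$ for all $g\ge m$. Finally, a constant word with $2\le m<g$ is obtained by (c) from a nonconstant word in genus $g-1$, by reversing the last letter.

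Since $\cA$ is continuous, the supremum $M$ does not change if we use only the curves of Lemma~\ref{Ldense}, on which $\cE(u)=\cA/\pi$. Together with Section~\ref{upper} this establishes:

\begin{theorem}\label{T2}
Every real finite-gap solution of genus $g$ and type $s$ with nonsingular spectral curve satisfies
\[
\cE(u)\le\cA/\pi<C(g,s),
\]
where $C(g,s)$ is given by (\ref{C}). For every $g\ge1$, $0\le m\le g$ and $s\in\{\pm1\}^m$, the supremum of $\cE(u)$ over these solutions equals $C(g,s)$.
\end{theorem}

\section{Topological Charge for Singular Curves and for Periodic Solutions}\label{sing}
Now let the initial data $(Q,P,r)$ be arbitrary, so that $R$ may have multiple roots. The discriminant of $R$ is a polynomial in the real parameters of $(Q,P)$. It is not identically zero: take $P=0$ and $Q$ with distinct roots in the upper half-plane. Hence nonsingular data are dense.

For fixed $T>0$ the quotient $(u(T,0)-u(0,0))/2\pi T$ is continuous in the data. On nonsingular data it is within $(2g-1)/T$ of $\bar n$. These quotients therefore converge uniformly on all data as $T\to\infty$. So $\bar n$ always exists and is continuous in the data, and the inequality $\cE(u)\le2g-1$ passes to the limit.

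To calculate $\bar n$, let $\Gamma$ now denote the normalization of the spectral curve. Choose $k=\sqrt\lambda$ so that $k\sim\mu/\lambda^g$ at $\infty$ and $k\sim\mu/r$ at $0$. The quasimomentum $dp$ is the unique differential with real periods whose only poles are $0$ and $\infty$, with the principal parts of $\frac14d(k-1/k)$. By uniqueness $\sigma^*dp=-dp$ and $\tau^*dp=\overline{dp}$. The function $q=\Im p$ is single-valued, and we normalize it by $q\circ\tau=-q$. Let
\[
\alpha=\{(\lambda,\mu):\ \lambda<0,\ R(\lambda)<0,\ \mu P(\lambda)<0\},
\]
a finite union of arcs, oriented by increasing $\lambda$.

Approximate the data by a sequence of nonsingular data. The corresponding polynomials $P_s$ are bounded, since each satisfies (\ref{R}). The functions $H$ are bounded by $\pi$. Away from the finite set $\Sigma\subset\Gamma$ over the roots of $R$, we identify the approximating curves with $\Gamma$ by keeping $\lambda$ and taking the nearest value of $\mu$. Their arcs $\alpha_j$ then correspond to $\alpha$. Along a subsequence we obtain a limit polynomial $P_\infty$ and a bounded harmonic function $H$ on $\Gamma\setminus(\Sigma\cup\alpha\cup\sigma\alpha)$. This function is odd under $\tau$, has the boundary values (\ref{bv}) on $\alpha$ and $\sigma\alpha$, and satisfies
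\[
dH=\Im\phi,\qquad \phi=-P_\infty\,d\lambda/\mu .
\]
By continuity, $\bar n$ is given by (\ref{nbar}) with $P_\infty$ in place of $P_s$.

The form $\beta=H\Re dp-q\Re\phi$ is closed, because $d\beta=\Im(\phi\wedge dp)=0$. It is bounded near $\Sigma$. Indeed, at a point of $\Sigma$ not fixed by $\tau$ the singularity of $H$ is removable. At a fixed point $q$ vanishes, and $\phi$ has at most a simple pole since $H$ is bounded.

Near $0$ and $\infty$ write $\phi=dG$, with $G$ vanishing at the point. Then $\beta=\Im(G\,dp)-d(q\Re G)$. The residues of $G\,dp$ are $-P_\infty(0)/2r$ and $-[P_\infty]/2$ respectively. So the integrals of $\beta$ over small positive circles about these two points add up to $4\pi^2\bar n$. By Stokes' theorem this equals the integral over the banks of $\alpha\cup\sigma\alpha$. There $q=0$, and the integral is
\[
-2\pi\int_\alpha dp+2\pi\int_{\sigma\alpha}dp=-4\pi\int_\alpha dp .
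\]
This gives:

\begin{theorem}\label{T3}
For every real finite-gap solution of genus $g$, with arbitrary multiple roots of $R$, the density of topological charge exists and depends continuously on $(Q,P,r)$. Moreover
\begin{equation}\label{arc}
\bar n=-\frac1\pi\int_\alpha dp,\qquad \cE(u)\le2g-1 .
\end{equation}
\end{theorem}

For periodic solutions the charge can be found with no finite-gap assumption. We use the rotation number, as in \cite{JM}. Let $u$ be any real $C^2$ solution with $u(x+T,t)=u(x,t)+2\pi n$, and fix $t$. For $\lambda=-\kappa^2$, $\kappa>0$, the substitution $\Psi=(\psi,\kappa\bar\psi)$ turns the linear problem $4\Psi_x=(\mathcal U+\mathcal V)\Psi$ into
\[
4\psi_x=\tfrac i2u_\xi\psi+(\kappa+\kappa^{-1}e^{iu})\bar\psi .
\]
Its monodromy is $\psi\mapsto a\psi+b\bar\psi$ with $|a|^2-|b|^2=1$, and $\Delta(\lambda)=\Re a$ is the half-trace. By bands we now mean the components $(\lambda_j^-,\lambda_j^+)$ of $\{\lambda<0:|\Delta|<1\}$. On each of them $\Im a$ has a constant sign $\varepsilon_j$, the {\bf Krein signature}.

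The angle $\vartheta=\arg\psi$ satisfies
\[
4\vartheta_x=\tfrac12u_\xi-\kappa\sin2\vartheta-\kappa^{-1}\sin(2\vartheta-u),
\]
and the rotation number $\rho(\lambda)=\lim_{N\to\infty}\vartheta(NT)/N$ is continuous in $\lambda$. For large $\kappa$ the region $|\vartheta|\le\pi/4$ is forward invariant, so $\rho=0$. For small $\kappa$ the region $|\vartheta-u/2|\le\pi/4$ is forward invariant, so $\rho=\pi n$.

Outside the bands the monodromy has an invariant line, and $\rho\in\pi\bZ$. On the $j$-th band it is conjugate in $SL(2,\bR)$ to the rotation by $\rho$, so $\cos\rho=\Delta$ and $\sgn\sin\rho=\varepsilon_j$. The bands thus lie in a compact part of the negative axis, and there are finitely many of them because $\Delta$ is analytic. The function $\rho$ is constant between the bands, and $d\rho=\varepsilon_j\,d\arccos\Delta$ on them. Adding the increments, we obtain:

\begin{theorem}\label{T4}
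The topological charge of any real $C^2$ solution with $e^{iu}$ periodic in $x$ is
\[
n=\frac12\sum_j\varepsilon_j\bigl(\Delta(\lambda_j^-)-\Delta(\lambda_j^+)\bigr).
\]
\end{theorem}

\noindent{\it Remarks}
\begin{enumerate}
\item On a nonsingular curve $\int_{\alpha_j}dp=\frac12n_j\oint_{b_j}dp$ and $v_j=-\frac1{2\pi}\oint_{b_j}dp$, so (\ref{arc}) reduces to (\ref{known}). On a singular curve $\alpha$ may jump from one half of an oval to the other at a double root of $R$. In that case (\ref{arc}) is not formula (\ref{known}) for the normalization.
\item Theorem~\ref{T4} is a periodic counterpart of the familiar count of kinks minus antikinks for decaying data \cite{FT}. Krein signatures for the decaying SG spectral problem are studied in \cite{BJ}.
\item By Theorem~\ref{T2} no bound for $\cE(u)$ is independent of the genus. On the other hand, (\ref{m0}) shows that for $m=0$ branch points near the positive axis contribute little. This suggests a version of Theorem~\ref{T1} in infinite genus, with a convergent series in (\ref{A}). We have not proved such a version.
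\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AKNS} M. J. Ablowitz, D. J. Kaup, A. C. Newell, H. Segur, Method for solving the sine-Gordon equation, Phys. Rev. Lett. 30 (1973), 1262--1264.
\bibitem{BT} M. Bertola, A. Tovbis, Maximum amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation, arXiv:1601.00875.
\bibitem{BJ} J. C. Bronski, M. A. Johnson, Eigenvalue estimates for the scattering problem associated to the sine-Gordon equation, arXiv:0709.2151.
\bibitem{Cher} I. V. Cherednik, Reality conditions in ``finite-zone integration'', Sov. Phys. Dokl. 25 (1980), 450--452.
\bibitem{DN} B. A. Dubrovin, S. M. Natanzon, Real two-zone solutions of the sine-Gordon equation, Funkts. Anal. Prilozh. 16 (1982), no. 1, 27--43.
\bibitem{DubNov} B. A. Dubrovin, S. P. Novikov, Algebro-geometric Poisson brackets for real finite-zone solutions of the sine-Gordon equation and the nonlinear Schr\"odinger equation, Sov. Math. Dokl. 26 (1982).
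\bibitem{EF} N. M. Ercolani, M. G. Forest, The geometry of real sine-Gordon wavetrains, Comm. Math. Phys. 99 (1985), 1--49.
\bibitem{FT} L. D. Faddeev, L. A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, 1987.
\bibitem{GK} P. G. Grinevich, K. V. Kaipa, Multiscale limit for finite-gap sine-Gordon solutions and calculation of topological charge using theta-functional formulae, arXiv:0904.4520.
\bibitem{GN} P. G. Grinevich, S. P. Novikov, Topological charge of the real periodic finite-gap sine-Gordon solutions, Comm. Pure Appl. Math. 56 (2003), 956--978; arXiv:math-ph/0111039.
\bibitem{JM} R. Johnson, J. Moser, The rotation number for almost periodic potentials, Comm. Math. Phys. 84 (1982), 403--438.
\bibitem{KK} V. A. Kozel, V. P. Kotlyarov, Almost periodic solutions of the equation $u_{tt}-u_{xx}+\sin u=0$, Dokl. Akad. Nauk Ukrain. SSR Ser. A (1976), no. 10, 878--881.
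\bibitem{W} O. C. Wright III, Maximal densities of finite-gap solutions of the sine-Gordon equation, arXiv:2607.03555.
\end{thebibliography}
\end{document}
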